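\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\lk{\operatorname{lk}}
\newcommand\ord{\operatorname{ord}}

\title[Cableable invariants of knots and irregular primes]{Cableable finite type invariants of knots and irregular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot invariant is $k$-cableable if passing to the $(p,q)$-cable multiplies it by $p^k$. Akhmetiev's problem asks for cableable finite type invariants which are not functions of the linking numbers, and Melikhov constructed such invariants for links with at least three components. We solve the problem for knots, with finite coefficients. For each even $k\geq 2$, we give a $k$-cableable invariant of type $k$ onto the cyclic group whose order is the numerator of $|B_k|/2k$. We classify the cableable finite type invariants which depend on finitely many coefficients of the Conway polynomial. A nonconstant one exists modulo a prime $\ell$ if and only if $\ell$ is irregular. We also prove that a finite type invariant which is homogeneous under closed braid satellites is homogeneous under all satellites, and we determine these invariants for two-component links. The existence of a nonconstant rational cableable finite type invariant of knots remains open.
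\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{linking number} of two knots is multiplied by $p_1p_2$ when the knots are replaced by curves which wind $p_1$ and $p_2$ times along them. This homogeneity underlies the \emph{helicity} of a divergence-free vector field. Arnold and Moffatt asked for similar quantities built from finer link invariants.

Their program leads to the following problem of Akhmetiev, in the formulation of Melikhov \cite[Section 1.2]{Me}. \emph{Does there exist a cableable finite type invariant of links which is not a function of the pairwise linking numbers?} Here, an invariant with values in an abelian group is called cableable if it is homogeneous under cabling.

Akhmetiev proposed an analytic invariant of three-component links as an answer (see \cite{Me} for the history). Melikhov \cite{Me} used the Conway potential function to construct a rational solution for $m$-component links for every $m\geq 3$. His invariants are homogeneous under all satellites. As he observes, no nonconstant invariant of knots has this stronger property, so the case $m=1$ requires a different kind of invariant.

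In this paper, we solve the problem for knots, with finite coefficients. We use the action of the power maps $t\mapsto t^p$ on the filtered group of Alexander polynomials. Cabling differs from this action by the polynomials of torus knots. We prove that these polynomials generate a subgroup whose index is a product of numerators of Bernoulli numbers, and we obtain cableable invariants from the quotient.

\subsection{Cableable invariants}\label{ss11}
We follow the terminology of \cite{Me}. Links lie in $S^3$ and are oriented and ordered. Let $L=(K_1,\dots,K_m)$ be a link with a tubular neighborhood $T_1\sqcup\dots\sqcup T_m$. A \emph{$(p_1,\dots,p_m)$-satellite} of $L$ is a link $L'=(K'_1,\dots,K'_m)$ such that $K'_i\subset T_i$ and $[K'_i]=p_i[K_i]\in H_1(T_i)$. It is a \emph{braiding} if each $K'_i$ is a closed braid in $T_i$, and a \emph{cabling} if moreover $K'_i\subset\partial T_i$.

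Let $k\geq 0$, and let $v$ be an invariant with values in an abelian group $A$. We consider the identity
\begin{equation}\label{hom}
v(L')=(p_1\cdots p_m)^k\,v(L).
\end{equation}
The invariant $v$ is \emph{$k$-cableable} (resp.\ \emph{$k$-braidable}, \emph{$k$-solenoidal}) if \eqref{hom} holds for all cablings (resp.\ braidings, satellites) with $p_1\cdots p_m\neq 0$. For $k\geq 1$, it is \emph{$k$-satellitable} if \eqref{hom} holds for all satellites. We have
\begin{equation}\label{chain}
\text{satellitable}\Rightarrow\text{solenoidal}\Rightarrow\text{braidable}\Rightarrow\text{cableable}.
\end{equation}

\subsection{The invariants $\bar u_k$}
Let $B_k$ denote the $k$-th Bernoulli number. For even $k\geq 2$, write
$$\frac{|B_k|}{2k}=\frac{N_k}{D_k}$$
in lowest terms. We have $N_k=1$ for $k=2,4,6,8,10,14$, and
$$N_{12}=691,\qquad N_{16}=3617,\qquad N_{18}=43867.$$
For a knot $K$ with normalized Alexander polynomial $\Delta_K$, set
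$$u_k(K)=\frac{d^k}{dx^k}\log\Delta_K(e^x)\Big|_{x=0}.$$
This is an integer. Let $\bar u_k(K)\in\Z/N_k\Z$ denote its residue class.

\begin{theorem}[see Theorem \ref{exist}]\label{introexist}
For each even $k\geq 2$, the invariant $\bar u_k$ is $k$-cableable, of type $k$, additive under connected sum, and surjective onto $\Z/N_k\Z$. In particular, knots have nonconstant cableable finite type invariants.
\end{theorem}

\subsection{The subgroup generated by torus knots}
Let $U_n$ be the multiplicative group of Conway polynomials of knots modulo $z^{2n+2}$. Let $C_n\subset U_n$ be the subgroup generated by the polynomials of torus knots.

\begin{theorem}[see Theorem \ref{index}]
For $n\geq 1$, we have
$$[U_n:C_n]=N_2N_4\cdots N_{2n}.$$
\end{theorem}

The arithmetic tools are classical. The numbers $u_k$ are Kummer's logarithmic derivatives, and the way in which the denominators $D_k$ arise is the same as in Adams's work on the groups $J(X)$ \cite{Ad}.

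\subsection{Invariants of Conway type}
We say that a finite type invariant of knots is \emph{of Conway type} if it is a function of finitely many coefficients of the Conway polynomial. In Theorem \ref{classify}, we describe all cableable invariants of Conway type in terms of the finite groups $U_n/C_n$. This has the following consequences.

\begin{theorem}[see Corollary \ref{irregular} and Theorem \ref{universal}]
Let $A$ be an abelian group.
\begin{enumerate}
\item There is a nonconstant $A$-valued cableable invariant of Conway type if and only if $A$ contains an element whose order is an irregular prime.
\item For even $k\geq 2$, every additive $A$-valued $k$-cableable invariant of Conway type factors uniquely through $\bar u_k$.
\end{enumerate}
\end{theorem}

\subsection{Braidable invariants}
Every knot is a braiding of the unknot. Hence Theorem \ref{introexist} shows that the last implication in \eqref{chain} cannot be reversed for finite type invariants. The other two can.

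\begin{theorem}[see Theorems \ref{braid} and \ref{two}]
Let $v$ be a $k$-braidable finite type invariant of $m$-component links with values in any abelian group.
\begin{enumerate}
\item If $k\geq 1$, then $v$ is $k$-satellitable. If $k=0$, then $v$ is constant.
\item If $m=2$, then $v(L)=\lk(L)^k\,v(H)$, where $H$ is the positive Hopf link.
\end{enumerate}
\end{theorem}

Thus, the bound $m\geq 3$ in Melikhov's theorem is optimal for braidable invariants.

\subsection{Rational coefficients}
The invariants $\bar u_k$ take values in finite groups. We do not decide whether knots have a nonconstant cableable finite type invariant with rational values, which is the case relevant to vector fields. We prove that a negative answer would imply the \emph{odd Vassiliev conjecture}, which says that rational finite type invariants cannot distinguish a knot from its inverse (see Corollary \ref{odd}). We refer to Kuperberg \cite{Ku} for this conjecture.

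\subsection{Organization of the paper}
Section \ref{pre} collects the known results that we use. In Section \ref{sU}, we study the group $U_n$ and its power operations. In Section \ref{su}, we construct the invariants $\bar u_k$. In Section \ref{sC}, we compute the index of $C_n$, and in Section \ref{sclass}, we classify the cableable invariants of Conway type. Section \ref{sbraid} deals with braidable invariants, and Section \ref{sQ} with rational coefficients.

\section{Preliminaries}\label{pre}
In this section, we fix notation and state the facts that we need about finite type invariants, Alexander polynomials and Bernoulli numbers.

\subsection{Finite type invariants}
An invariant $v$ of links in an oriented $3$-manifold extends to links with transverse double points by the rule $v(L_\times)=v(L_+)-v(L_-)$. It is \emph{of type $n$} if the extension vanishes on all singular links with more than $n$ double points. In this case, its value on a singular link with $n$ double points is preserved by crossing changes. The only invariant of type $-1$ is zero.

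A \emph{$C_{n+1}$-move} is a surgery along a simple tree clasper of degree $n+1$ \cite{Ha}. It takes place in a thin neighborhood of a tree whose ends lie on the link.

\begin{theorem}[Goussarov \cite{Go}, Habiro \cite{Ha}]\label{GH}
A $C_{n+1}$-move on a link preserves all invariants of type $n$, with values in any abelian group. For each knot $K$ and each $n$, there is a knot $K'$ such that $K\#K'$ can be transformed into the unknot by $C_{n+1}$-moves.
\end{theorem}

\subsection{The Alexander polynomial}
Set $z=t^{1/2}-t^{-1/2}$. Then $\Z[z^2]$ is the ring of Laurent polynomials in $t$ which are invariant under $t\mapsto t^{-1}$. We normalize the Alexander polynomial of a knot $K$ so that
$$\Delta_K\in 1+z^2\Z[z^2],$$
that is, we identify it with the Conway polynomial. It is multiplicative under connected sum. Every element of $1+z^2\Z[z^2]$ is the polynomial of some knot \cite{Se1}, and the coefficient of $z^{2j}$ is an invariant of type $2j$ \cite{BN}.

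For coprime integers $p,q$ with $p\neq 0$, let $K_{p,q}$ denote the cable of $K$ which represents $p$ longitudes and $q$ meridians. Let $\Delta_{p,q}$ denote the polynomial of the $(p,q)$-torus knot. Seifert's formula \cite{Se2} gives
\begin{equation}\label{seifert}
\Delta_{K_{p,q}}(t)=\Delta_K(t^p)\,\Delta_{p,q}(t).
\end{equation}
The usual formula for torus knots can be written as
\begin{equation}\label{torus}
\Delta_{p,q}(e^x)=\frac{S(pqx)\,S(x)}{S(px)\,S(qx)},\qquad S(x)=\frac{\sinh(x/2)}{x/2}.
\end{equation}
In particular, $\Delta_{p,q}$ depends only on the unordered pair $\{|p|,|q|\}$, and $\Delta_{p,1}=1$.

\subsection{Bernoulli numbers}
See \cite[Chapter 15]{IR} for the facts in this subsection. The generating function of the Bernoulli numbers gives
\begin{equation}\label{logS}
\log S(x)=\sum_{k\geq 2,\ k\text{ even}}\frac{B_k}{k}\,\frac{x^k}{k!}.
\end{equation}
Let $k\geq 2$ be even and $\ell$ a prime. By the theorems of von Staudt and Clausen, we have
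\begin{equation}\label{staudt}
\ord_\ell(D_k)=
\begin{cases}
1+\ord_\ell(2k)&(\ell-1\mid k),\\
0&(\ell-1\nmid k).
\end{cases}
\end{equation}
In particular, $D_k$ is even and $N_k$ is odd.

A prime $\ell$ is \emph{irregular} if it divides the numerator of one of $B_2,B_4,\dots,B_{\ell-3}$. Kummer's congruence says that, for $\ell-1\nmid k$, the class of $B_k/k$ modulo $\ell$ depends only on $k$ modulo $\ell-1$. Together with \eqref{staudt}, this shows that $\ell$ is irregular if and only if it divides $N_k$ for some even $k\geq 2$.

\section{The group $U_n$ and the operations $\psi^a$}\label{sU}
In this section, we describe the group of truncated Conway polynomials as a module over the power operations.

For $n\geq 1$, let $U_n$ be the group of elements of $\Z[z^2]/(z^{2n+2})$ with constant term $1$. The filtration by the order of vanishing of $f-1$ shows that $U_n$ is free abelian with basis
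\begin{equation}\label{basis}
1+z^2,\quad 1+z^4,\quad\dots,\quad 1+z^{2n}.
\end{equation}

For $a\in\Z$, let $\psi^a$ denote the substitution $t\mapsto t^a$. We have
$$\psi^a(z^2)=t^a-2+t^{-a}\in a^2z^2+z^4\Z[z^2].$$
Therefore, $\psi^a$ acts on $U_n$. Its matrix in the basis \eqref{basis} is triangular with diagonal entries $a^2,a^4,\dots,a^{2n}$. We have $\psi^a\psi^b=\psi^{ab}$ and $\psi^{-1}=\mathrm{id}$.

For $f\in 1+z^2\Z[z^2]$ and even $k\geq 2$, set
$$u_k(f)=\frac{d^k}{dx^k}\log f\,\Big|_{x=0},\qquad t=e^x.$$
Since $z=x+O(x^3)$, the number $u_k(f)$ depends only on the class of $f$ in $U_n$ if $k\leq 2n$.

\begin{lemma}\label{lemu}
The map $u=(u_2,u_4,\dots,u_{2n})$ is an injective homomorphism $U_n\to\Z^n$, whose image has index $\prod_{j=1}^n(2j)!$. We have $u_k(\psi^af)=a^ku_k(f)$.
\end{lemma}

\begin{proof}
Regard $f$ as an element of $1+(t-1)\Z[[t-1]]$. The operator $\partial=d/dx=t\,d/dt$ preserves $\Z[[t-1]]$. Since $u_k(f)$ is the constant term of $\partial^{k-1}(\partial f/f)$, it is an integer. It is clear that $u_k$ is a homomorphism. The operation $\psi^a$ is the substitution $x\mapsto ax$, which gives the last formula.

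We have $\log(1+z^{2j})=x^{2j}+O(x^{2j+2})$. Hence the matrix of $u$ in the basis \eqref{basis} is triangular with diagonal entries $(2j)!$.
\end{proof}

The next lemma uses the integral logarithm familiar from Iwasawa theory \cite{Co}.

\begin{lemma}\label{cyclic}
Let $\ell$ be an odd prime. There is an element $f_0\in U_n\otimes\Z_\ell$ such that $\psi^1f_0,\dots,\psi^nf_0$ form a $\Z_\ell$-basis of $U_n\otimes\Z_\ell$, and such that $u_k(f_0)\in\Z_\ell^\times$ for $k=2,4,\dots,2n$.
\end{lemma}

\begin{proof}
For $f\in U_n$, set
$$\lambda(f)=\log f-\frac1\ell\log\psi^\ell f=\frac1\ell\log\frac{f^\ell}{\psi^\ell f}\ \in\ \Q[z^2]/(z^{2n+2}).$$
Since $f(t)^\ell\equiv f(t^\ell)$ modulo $\ell$, we can write $f^\ell/\psi^\ell f=1+\ell y$, where $y$ has integer coefficients and no constant term. The numbers $\ell^{i-1}/i$ are $\ell$-integral for $i\geq 1$. Thus, we obtain a $\Z_\ell$-linear map
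$$\lambda:U_n\otimes\Z_\ell\to z^2\Z_\ell[z^2]/(z^{2n+2}),$$
which commutes with all $\psi^a$. It is an isomorphism, because
$$\lambda(1+z^{2j})=(1-\ell^{2j-1})z^{2j}+O(z^{2j+2}).$$

Set $f_0=\lambda^{-1}(z^2)$. For $1\leq a\leq n$, the element $\psi^a(z^2)$ is a monic polynomial of degree $a$ in $z^2$ without constant term. These elements form a basis of the target of $\lambda$, which proves the first assertion.

We differentiate the equality $\lambda(f_0)=e^x-2+e^{-x}$ exactly $k$ times at $x=0$. This gives $(1-\ell^{k-1})u_k(f_0)=2$, which proves the second assertion.
\end{proof}

\section{The invariants $\bar u_k$}\label{su}
In this section, we construct cableable invariants of knots. Let $k\geq 2$ be even, and write $u_k(K)=u_k(\Delta_K)$.

\begin{lemma}\label{lemtorus}
For coprime integers $p,q$ with $p\neq 0$, we have
$$u_k(\Delta_{p,q})=\frac{B_k}{k}(p^k-1)(q^k-1)\in N_k\Z.$$
\end{lemma}

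\begin{proof}
The equality follows from \eqref{torus} and \eqref{logS}. It shows that $N_k$ divides $D_k\,u_k(\Delta_{p,q})$. The number $u_k(\Delta_{p,q})$ is an integer by Lemma \ref{lemu}, and $D_k$ is prime to $N_k$. Therefore, $N_k$ divides $u_k(\Delta_{p,q})$.
\end{proof}

\begin{theorem}\label{exist}
The invariant $\bar u_k=u_k\bmod N_k$ is of type $k$, additive under connected sum, and surjective onto $\Z/N_k\Z$. For every knot $K$ and every cable $K_{p,q}$, we have
$$\bar u_k(K_{p,q})=p^k\,\bar u_k(K).$$
\end{theorem}

\begin{proof}
The integer $u_k(K)$ is a rational polynomial in the coefficients of the Conway polynomial. This polynomial has weight at most $k$, where the coefficient of $z^{2j}$ has weight $2j$. Types add under products, so $u_k$ is of type $k$, and so is $\bar u_k$. Additivity follows from the multiplicativity of $\Delta_K$.

By Lemma \ref{cyclic}, the subgroup $u_k(U_{k/2})\subset\Z$ is not contained in $\ell\Z$ for any odd prime $\ell$. Since $N_k$ is odd and every element of $U_{k/2}$ comes from a knot, $\bar u_k$ is surjective.

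By \eqref{seifert} and Lemma \ref{lemu}, we have
$$u_k(K_{p,q})=p^ku_k(K)+u_k(\Delta_{p,q}).$$
The last term vanishes modulo $N_k$ by Lemma \ref{lemtorus}.
\end{proof}

\begin{remark}
For $k=12$, expanding the logarithm gives
\begin{align*}
u_{12}(1+cz^2)={}&2c-4092c^2+337920c^3-6320160c^4\\
&+39916800c^5-79833600c^6.
\end{align*}
For the trefoil ($c=1$), we obtain $-45903130=-691\cdot 66430$, in agreement with Lemma \ref{lemtorus}. For the figure-eight knot ($c=-1$), we obtain $-126412574\equiv 348\pmod{691}$. Hence $\bar u_{12}$ takes the value $348\,p^{12}$ on every $(p,q)$-cable of the figure-eight knot.
\end{remark}

\section{The index of $C_n$ in $U_n$}\label{sC}
In this section, we compute the index of the subgroup $C_n\subset U_n$ generated by the polynomials $\Delta_{p,q}$.

We regard $\Z^n$ as a ring under componentwise multiplication, and set
$$e(a)=(a^2,a^4,\dots,a^{2n}).$$
We have $e(a)e(b)=e(ab)$, $e(\pm1)=1$ and $e(0)=0$. Hence the subgroup $M\subset\Z^n$ generated by all $e(a)$ with $a\in\Z$ is a subring. Let $R\subset M$ be the subgroup generated by the elements
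$$(e(p)-1)(e(q)-1)$$
for coprime positive integers $p,q$. By Lemma \ref{lemtorus}, we have
\begin{equation}\label{uC}
u(C_n)=\Bigl(\frac{B_2}{2},\frac{B_4}{4},\dots,\frac{B_{2n}}{2n}\Bigr)\cdot R.
\end{equation}

\begin{lemma}\label{lemM}
We have $[\Z^n:M]=\prod_{j=1}^n\frac{(2j)!}{2}$.
\end{lemma}

\begin{proof}
For $j\geq 1$, set
$$d_j=\sum_{a=1}^j(-1)^{j-a}\binom{2j}{j-a}e(a)=\frac12\sum_{a=-j}^{j}(-1)^{j-a}\binom{2j}{j-a}e(a).$$
The first expression is unitriangular in the $e(a)$, so the $d_j$ generate $M$. The second expression is one half of a $2j$-th finite difference of $e$. Therefore, the $i$-th coordinate of $d_j$ is $0$ for $i<j$ and $(2j)!/2$ for $i=j$. In particular, $d_j=0$ for $j>n$, and $d_1,\dots,d_n$ form a triangular basis of $M$.
\end{proof}

Let $\ell$ be a prime. If $\ell$ is odd, let $g=g_\ell$ be a positive primitive root modulo $\ell^2$. If $\ell=2$, let $g=3$. The numbers $\pm g^i$ with $i\geq 0$ are dense in $\Z_\ell^\times$. For even $k\geq 2$, the valuation $\ord_\ell(g^k-1)$ is given by the right-hand side of \eqref{staudt}. Thus, we have
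\begin{equation}\label{gk}
\ord_\ell(g^k-1)=\ord_\ell(D_k).
\end{equation}

\begin{lemma}\label{lemR}
The subgroup $R$ is an ideal of $M$, and $[M:R]=D_2D_4\cdots D_{2n}$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$. Let $M_\ell$ and $R_\ell$ be the $\Z_\ell$-spans of $M$ and $R$ in $\Z_\ell^n$. Submodules of $\Z_\ell^n$ are closed, so $e(b)\in M_\ell$ for all $b\in\Z_\ell$. We prove that
\begin{equation}\label{Rl}
R_\ell=(e(g)-1)M_\ell.
\end{equation}

The ideal $(e(g)-1)M_\ell$ contains $e(\pm g^i)-1$ for all $i\geq 0$. By density, it contains $e(a)-1$ for all $a\in\Z_\ell^\times$. If $p$ and $q$ are coprime, then one of them belongs to $\Z_\ell^\times$. Hence $R_\ell\subset(e(g)-1)M_\ell$.

Conversely, the positive integers prime to $g$ are dense in $\Z_\ell$, by the Chinese remainder theorem. Therefore, we have
$$(e(g)-1)(e(b)-1)\in R_\ell\qquad\text{for all }b\in\Z_\ell.$$
Taking $b=0$, we obtain $e(g)-1\in R_\ell$. It follows that $(e(g)-1)e(b)\in R_\ell$ for all $b$, which proves \eqref{Rl}.

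Since \eqref{Rl} holds for every $\ell$, the subgroup $R$ is an ideal of finite index. Multiplication by $e(g)-1$ has determinant $\prod_{j=1}^n(g^{2j}-1)$. By \eqref{gk}, the index $[M_\ell:R_\ell]$ is the $\ell$-part of $D_2D_4\cdots D_{2n}$.
\end{proof}

\begin{theorem}\label{index}
The subgroup $C_n$ is stable under all $\psi^a$, and we have
$$[U_n:C_n]=N_2N_4\cdots N_{2n}.$$
\end{theorem}

\begin{proof}
Under the injection $u$, the operation $\psi^a$ becomes multiplication by $e(a)$. Thus, stability follows from \eqref{uC} and Lemma \ref{lemR}. By \eqref{uC} and Lemmas \ref{lemM} and \ref{lemR}, we have
$$[\Z^n:u(C_n)]=\prod_{j=1}^n\frac{|B_{2j}|}{2j}\cdot\frac{(2j)!}{2}\cdot D_{2j}=\prod_{j=1}^n(2j)!\,N_{2j}.$$
We divide this by the index $[\Z^n:u(U_n)]$ given in Lemma \ref{lemu}.
\end{proof}

\begin{remark}
By \eqref{seifert} and Theorem \ref{index}, the group $C_n$ contains the polynomial of every knot obtained from the unknot by cablings and connected sums. We have $C_n=U_n$ for $n\leq 5$, and $C_6$ is the kernel of $u_{12}$ modulo $691$.
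\end{remark}

\section{Classification of cableable invariants of Conway type}\label{sclass}
In this section, we prove that the finite groups $Q_n=U_n/C_n$ account for all cableable invariants of Conway type.

Let $v$ be an $A$-valued invariant of Conway type. For large $n$, there is a unique map $\varphi:U_n\to A$ such that $v(K)=\varphi(\Delta_K)$.

\begin{lemma}\label{newton}
If $v$ is of type $d$, then there are elements $c_\alpha\in A$ such that
$$\varphi\Bigl(\prod_{j=1}^n(1+z^{2j})^{m_j}\Bigr)=\sum_{\alpha_1+\dots+\alpha_n\leq d}\binom{m_1}{\alpha_1}\cdots\binom{m_n}{\alpha_n}c_\alpha$$
for all $m_1,\dots,m_n\in\Z$. In particular, the values of $v$ generate a finitely generated group. If $A$ is a finite $\ell$-group, then $\varphi$ factors through $U_n\otimes\Z/\ell^s\Z$ for some $s$.
\end{lemma}

\begin{proof}
The formal difference of a knot and the unknot is a signed sum of singular knots with one double point. Hence, for any knots $K,K_0,\dots,K_d$, we have
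$$\sum_{I\subset\{0,\dots,d\}}(-1)^{|I|}\,v\bigl(K\,\#\,(\#_{i\in I}K_i)\bigr)=0.$$
This means that all differences of $\varphi$ of order $d+1$ vanish. Newton's interpolation formula gives the expansion. The last assertion holds because each binomial coefficient is periodic modulo $\ell^r$, with period a power of $\ell$.
\end{proof}

\begin{theorem}\label{classify}
The invariant $v$ is $k$-cableable if and only if $\varphi$ factors through $Q_n$ and satisfies $\varphi\circ\psi^p=p^k\varphi$ for all $p\neq 0$.
\end{theorem}

\begin{proof}
By \eqref{seifert}, the invariant $v$ is $k$-cableable if and only if
\begin{equation}\label{cabphi}
\varphi(\psi^pf\cdot\Delta_{p,q})=p^k\varphi(f)
\end{equation}
for all $f\in U_n$ and all coprime $p,q$ with $p\neq0$. The two conditions in the statement imply \eqref{cabphi}.

Conversely, suppose that \eqref{cabphi} holds. Taking $q=1$, we obtain $\varphi\circ\psi^p=p^k\varphi$. Therefore, we have
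\begin{equation}\label{cabphi2}
\varphi(\psi^pf\cdot\Delta_{p,q})=\varphi(\psi^pf).
\end{equation}
It remains to prove that $\varphi(f\Delta_{p,q})=\varphi(f)$ for all $f\in U_n$ and all coprime positive $p,q$.

By Lemma \ref{newton}, we may assume that $A$ is finitely generated. Homomorphisms to cyclic groups of prime power order separate the elements of such a group. Hence we may assume that $A$ is a finite $\ell$-group. Then $\varphi$ factors through $U_n\otimes\Z/\ell^s\Z$.

Since $\Delta_{p,q}=\Delta_{q,p}$, we may assume that $\ell\nmid p$. The determinant of $\psi^p$ on $U_n$ is a power of $p$, so $\psi^p$ is bijective on $U_n\otimes\Z/\ell^s\Z$. The required equality now follows from \eqref{cabphi2}.
\end{proof}

\begin{corollary}\label{irregular}
There is a nonconstant $A$-valued cableable invariant of Conway type if and only if $A$ contains an element whose order is an irregular prime.
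\end{corollary}

\begin{proof}
An irregular prime $\ell$ divides some $N_k$. By Theorem \ref{exist}, the reduction of $\bar u_k$ modulo $\ell$ is a nonconstant cableable invariant with values in $\Z/\ell\Z$. This proves the ``if'' part.

Let $v$ be nonconstant and cableable. The subgroup of $A$ generated by its values is a finite direct sum of cyclic groups of infinite or prime power order. Let $\varphi'$ be a nonconstant coordinate of $\varphi$. It factors through the finite group $Q_n$ by Theorem \ref{classify}.

If $\varphi'$ took values in $\Z$, then it would be a bounded polynomial by Lemma \ref{newton}, and hence constant. Thus, it takes values in a cyclic $\ell$-group for some prime $\ell$, and it factors through $Q_n\otimes\Z/\ell^s\Z$. It follows that $\ell$ divides the order of $Q_n$. By Theorem \ref{index}, the prime $\ell$ is irregular.
\end{proof}

\begin{theorem}\label{universal}
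Let $v$ be an $A$-valued $k$-cableable invariant of Conway type which is additive under connected sum. If $k\geq 2$ is even, then $v=h\circ\bar u_k$ for a unique homomorphism $h:\Z/N_k\Z\to A$. If $k$ is odd or zero, then $v=0$.
\end{theorem}

\begin{proof}
We choose $n$ with $2n\geq k$. The map $\varphi$ is a homomorphism, and it factors through the group $Q_n$, which has odd order. By treating the primary components of its image separately, we may assume that $A$ is a finite $\ell$-group with $\ell$ odd. We extend $\varphi$ linearly to $U_n\otimes\Z_\ell$.

If $k$ is odd, then $\varphi=\varphi\circ\psi^{-1}=-\varphi$, so $\varphi=0$. If $k=0$, then $\varphi=\varphi\circ\psi^\ell$. The triangular form of $\psi^\ell$ shows that it is nilpotent modulo any power of $\ell$, so again $\varphi=0$.

Let $k\geq 2$ be even. Take $f_0$ as in Lemma \ref{cyclic}, and set $c=u_k(f_0)^{-1}\varphi(f_0)\in A$. For $1\leq a\leq n$, we have
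$$\varphi(\psi^af_0)=a^k\varphi(f_0)=u_k(\psi^af_0)\,c.$$
Hence $\varphi(f)=u_k(f)\,c$ for all $f$.

Let $g=g_\ell$. By Lemma \ref{lemtorus} and \eqref{gk}, the integer
$$u_k(\Delta_{g,\ell})=\frac{B_k}{k}(g^k-1)(\ell^k-1)$$
has the same $\ell$-adic valuation as $N_k$. Since $\varphi(\Delta_{g,\ell})=0$, we have $N_kc=0$. Therefore, $v$ factors through $\bar u_k$. The homomorphism $h$ is unique because $\bar u_k$ is surjective.
\end{proof}

\section{Braidable invariants}\label{sbraid}
In this section, we prove that closed braids, unlike cables, control all satellites. The coefficient group $A$ is arbitrary.

\subsection{Polynomial dependence on winding numbers}
Let $L\subset S^3$ be a link, and let $\beta_1,\dots,\beta_r$ be disjoint subarcs of $L$. Let $\alpha_1,\dots,\alpha_r$ be disjoint arcs in $S^3$ such that $\alpha_i$ has the same initial and terminal points as $\beta_i$ and is otherwise disjoint from $L$. For $I\subset\{1,\dots,r\}$, let $L_I$ be the link obtained from $L$ by replacing $\beta_i$ with $\alpha_i$ for all $i\in I$.

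The following lemma rests on the fact that $n$ double points meet at most $2n$ arcs. This counting argument is the one used by Katada \cite[Proposition 8.1]{Ka} to show that Jacobi diagrams of degree $n$ form a polynomial functor of degree $2n$ on free groups. We apply it to singular links, so that no assumption on $A$ is needed.

\begin{lemma}\label{finger}
If $v$ is of type $n$ and $r>2n$, then
$$\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\,v(L_I)=0.$$
The same holds for a singular link $L$ whose double points lie outside the arcs $\beta_i$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by resolving the double points.

The alternating sum is an invariant $F$ of the spatial graph $\Gamma=L\cup\alpha_1\cup\dots\cup\alpha_r$, whose edges are oriented. We extend $F$ by the skein rule to graphs with double points in the interiors of edges. We prove that $F$ vanishes on graphs with $j$ double points, by descending induction on $j$.

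Let $j>n$, and fix $I$. If both branches of every double point belong to $L_I$, then the term for $I$ vanishes because $v$ is of type $n$. Otherwise, the two resolutions of some double point give the same $L_I$, and the term vanishes again.

Let $j\leq n$. By the induction hypothesis, crossing changes do not affect $F(\Gamma)$. The double points have $2j<r$ branches in total. Hence there is an index $i$ such that $\alpha_i\cup\beta_i$ contains no double point. Since $S^3$ is simply connected, we can move $\alpha_i$ by isotopies and crossing changes until $\alpha_i\cup\beta_i$ bounds a thin disk whose interior is disjoint from $\Gamma$. Then $L_I$ and $L_{I\cup\{i\}}$ are isotopic for all $I$ with $i\notin I$, and the terms of $F(\Gamma)$ cancel in pairs.
\end{proof}

\subsection{Braidings and satellites}
In what follows, we use the convention $0^0=1$.

\begin{theorem}\label{braid}
Let $v$ be a $k$-braidable finite type invariant of $m$-component links. Then \eqref{hom} holds for all satellites. Thus, $v$ is $k$-satellitable if $k\geq 1$, and $v$ is constant if $k=0$.
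\end{theorem}

\begin{proof}
Let $v$ be of type $n$. A satellite can be formed one component at a time. Therefore, we fix a link $L$ and a tubular neighborhood $T$ of one of its components. For an oriented knot $P\subset T$ with winding number $p$, let $L(P)$ be the link in which this component is replaced by $P$. Set
$$w(P)=v(L(P))-p^k\,v(L).$$
Then $w$ is an invariant of type $n$ of knots in $T$, and it vanishes on closed braids. To prove that $w=0$, it suffices to show that if $w$ is of type $d\geq 0$, then it is of type $d-1$.

Let $P\subset T$ be a singular knot with $d$ double points and with chord diagram $D$. If $d\geq1$, we move the double points into a fixed meridian disk by an isotopy. They cut $P$ into $s=2d$ arcs, which we number in a way determined by $D$. Let $a=(a_1,\dots,a_s)\in\Z^s$ be the winding numbers of these arcs. If $d=0$, we set $s=1$ and let $a_1$ be the winding number of $P$.

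Every $a\in\Z^s$ occurs. Two singular knots with the same $D$ and $a$ are homotopic as maps from the underlying graph to $T$. Hence they are related by isotopies and crossing changes. Since $w$ is of type $d$, we can write $w(P)=\sigma_D(a)$ for a map
$$\sigma_D:\Z^s\to A.$$

Suppose that all $a_i$ are positive. Then we can choose the arcs of $P$ transverse to all meridian disks, and in general position. Every resolution of this singular knot is a closed braid. Therefore, we have
\begin{equation}\label{positive}
\sigma_D(a)=0\qquad\text{if }a_1,\dots,a_s\geq 1.
\end{equation}

Now let $a$ be arbitrary, fix $i\in\{1,\dots,s\}$, and let $r>\max(2n,k)$. We choose short disjoint subarcs $\beta_1,\dots,\beta_r$ in the $i$-th arc of $P$. We choose arcs $\alpha_1,\dots,\alpha_r$ in $T$ as in Lemma \ref{finger}, so that replacing $\beta_j$ with $\alpha_j$ increases the winding number by one. Then $P_I$ has the data $D$ and $a+|I|\varepsilon_i$, where $\varepsilon_i$ is the $i$-th basis vector of $\Z^s$.

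By Lemma \ref{finger}, the alternating sum of the values $v(L(P_I))$ vanishes. The term $p^kv(L)$ does not contribute to $w$ on singular knots if $d\geq1$. If $d=0$, its alternating sum vanishes because $r>k$. Thus, we obtain
$$\sum_{j=0}^r(-1)^j\binom rj\sigma_D(a+j\varepsilon_i)=0.$$
This expresses $\sigma_D(a)$ as an integral combination of the values $\sigma_D(a+j\varepsilon_i)$ with $j\geq1$. Starting from \eqref{positive} and lowering one coordinate at a time, we conclude that $\sigma_D=0$. Hence $w$ is of type $d-1$.

This proves \eqref{hom} for all satellites. The unlink is a $(0,\dots,0)$-satellite of every link, so $v$ is constant if $k=0$.
\end{proof}

\subsection{Two-component links}
Let $H$ denote the Hopf link with linking number $1$.

\begin{theorem}\label{two}
Let $v$ be a $k$-braidable finite type invariant of two-component links. Then we have
$$v(L)=\lk(L)^k\,v(H)$$
for every $L$.
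\end{theorem}

\begin{proof}
Let $L=(K_1,K_2)$. Suppose first that $K_2$ is unknotted. The complement of a thin tubular neighborhood of $K_2$ is a solid torus containing $K_1$. Hence $L$ is an $(\lk(L),1)$-satellite of $H$, and the formula follows from Theorem \ref{braid}.

In general, let $v$ be of type $n$. By Theorem \ref{GH}, there is a knot $K'$ such that $K_2\#K'$ can be unknotted by $C_{n+1}$-moves. Tying $K'$ locally into $K_2$ is a $(1,1)$-satellite operation, so it preserves $v$ and $\lk$.

Each $C_{n+1}$-move takes place near a tree, which we can make disjoint from $K_1$ by general position. Therefore, we can perform these moves on the second component of the link. They preserve $v$ by Theorem \ref{GH}. They also preserve $\lk$, since each takes place in a ball disjoint from $K_1$. This reduces the formula to the first case.
\end{proof}

\section{Cableable invariants with rational values}\label{sQ}
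By Corollary \ref{irregular}, a nonconstant rational cableable finite type invariant of knots cannot be of Conway type. In this section, we give a criterion for the existence of such an invariant.

The \emph{symbol} of a knot invariant of type $n$ is its restriction to singular knots with $n$ double points. Let $\mathcal W_n$ be the space of symbols of rational invariants of type $n$, and let $-K$ denote the inverse of a knot $K$. The following result is due to Bar-Natan \cite{BN}, Kricker--Spence--Aitchison \cite{KSA} and McDaniel--Rong; see also \cite[Section 2.4]{CDV}.

\begin{theorem}\label{legs}
The number of legs of a Jacobi diagram defines a decomposition $\mathcal W_n=\bigoplus_{k\geq 0}\mathcal W_n^k$ with the following property. Let $v$ be of type $n$ with symbol $\sigma\in\mathcal W_n^k$. For $p>0$, the invariant $K\mapsto v(K_{p,q})$ is of type $n$ and has symbol $p^k\sigma$. The invariant $K\mapsto v(-K)$ has symbol $(-1)^k\sigma$.
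\end{theorem}

Since $K_{p,q}=(-K)_{-p,-q}$, the statement about cables holds for $p<0$ as well. An \emph{iterated torus knot} is a knot obtained from the unknot by finitely many cablings.

\begin{proposition}\label{criterion}
There is a nonconstant rational cableable finite type invariant of knots if and only if some nonzero rational finite type invariant vanishes on all iterated torus knots.
\end{proposition}

\begin{proof}
Let $v$ be nonconstant and $k$-cableable, and let $O$ be the unknot. If $k\geq1$, then $v(O)=0$ because $O_{2,1}=O$. Hence, for every $k\geq0$, the nonzero invariant $v-v(O)$ vanishes on all iterated torus knots.

Conversely, let $V_n$ be the space of rational invariants of type $n$ which vanish on all iterated torus knots. Choose the least $n$ with $V_n\neq 0$. By minimality, the symbol map $V_n\to\mathcal W_n$ is injective.

The operators $(c_{p,q}v)(K)=v(K_{p,q})$ preserve $V_n$. By Theorem \ref{legs}, the operator $c_{2,1}$ acts on $\mathcal W_n^k$ by $2^k$. These eigenvalues are distinct, so there is a nonzero $v\in V_n$ whose symbol lies in a single $\mathcal W_n^k$. For all $p,q$, the element $c_{p,q}v-p^kv$ of $V_n$ has zero symbol, and hence vanishes. Thus, $v$ is $k$-cableable. It is nonconstant because it is nonzero and $v(O)=0$.
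\end{proof}

\begin{corollary}\label{odd}
If every rational cableable finite type invariant of knots is constant, then no rational finite type invariant distinguishes a knot from its inverse.
\end{corollary}

\begin{proof}
We have $-(K_{p,q})=(-K)_{p,q}$, so iterated torus knots are invertible by induction. For a rational finite type invariant $v$, the invariant $K\mapsto v(K)-v(-K)$ therefore vanishes on all iterated torus knots. It is zero by Proposition \ref{criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{On the groups $J(X)$. II}, Topology \textbf{3} (1965), 137--171.

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem{CDV} S. Chmutov, O. T. Dasbach and A. Vaintrob, \emph{Wheels, cables, and the HOMFLY polynomial}, arXiv:2612.20043.

\bibitem{Co} R. F. Coleman, \emph{Division values in local fields}, Invent. Math. \textbf{53} (1979), 91--116.

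\bibitem{Go} M. Goussarov, \emph{On $n$-equivalence of knots and invariants of finite degree}, Topology of manifolds and varieties, Adv. Soviet Math. \textbf{18}, Amer. Math. Soc., 1994, 173--192.

\bibitem{Ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, second edition, Grad. Texts in Math. \textbf{84}, Springer, 1990.

\bibitem{Ka} M. Katada, \emph{Actions of automorphism groups of free groups on spaces of Jacobi diagrams. I}, arXiv:2102.06382.

\bibitem{KSA} A. Kricker, B. Spence and I. Aitchison, \emph{Cabling the Vassiliev invariants}, J. Knot Theory Ramifications \textbf{6} (1997), 327--358.

\bibitem{Ku} G. Kuperberg, \emph{Odd Vassiliev invariants vanish at four loops}, arXiv:2608.11334.

\bibitem{Me} S. A. Melikhov, \emph{Satellites and invariants of links}, arXiv:2609.33309.

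\bibitem{Se1} H. Seifert, \emph{\"Uber das Geschlecht von Knoten}, Math. Ann. \textbf{110} (1935), 571--592.

\bibitem{Se2} H. Seifert, \emph{On the homology invariants of knots}, Quart. J. Math. Oxford (2) \textbf{1} (1950), 23--32.

\end{thebibliography}

\end{document}
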